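\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cS{\mathcal S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Large gaps in Piatetski-Shapiro sequences]{Large gaps between squarefree and prime Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<c<4/3$, with $c/(c-1)$ not an integer. The largest gap between the squarefree numbers of the form $[n^c]$ in $[X,2X]$ has the exact order
$$
\bigg(\frac{X\log X}{\log\log X}\bigg)^{1/2}.
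$$
For every $1<c<2$, the analogue of Legendre's conjecture for the primes of the form $[n^c]$ is false, and the largest gap between almost primes of this form is $X^{1/2+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

How long can a subinterval of $[X,2X]$ be if it contains no squarefree number, or no prime? In both cases the answer is believed to be at most a power of $\log X$. In 1951, Erd\H os \cite{Er51} used the Chinese remainder theorem to find gaps of length $\gg\log X/\log\log X$ between squarefree numbers. The upper bounds of Filaseta and Trifonov \cite{FT92} and of Pandey \cite{Pa24} are powers of $X$. For the primes, Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT18} found gaps of length
$$
\gg\frac{\log X\,\log_2X\,\log_4X}{\log_3X},
$$
where $\log_j$ is the $j$-fold logarithm. Even the Riemann hypothesis yields only a power of $X$ as an upper bound. So neither problem is close to being solved.

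Now fix $1<c<2$, and consider the Piatetski-Shapiro sequence
$$
\N^c=\{[n^c]:\,n\in\N\},
$$
where $[x]$ is the integer part of $x$. It contains infinitely many primes if $c<12/11$ by the theorem of Piatetski-Shapiro \cite{PS53}, and if $c<243/205$ by the work of Rivat and Wu \cite{RW01}. Its squarefree terms have relative density $6/\pi^2$ if $c<3/2$ \cite{Ri78}, a range which was enlarged in \cite{CZ08}.

Less is known about the gaps. Small gaps between the primes in $\N^c$ were obtained by Li and Pan \cite{LP16}. Deshouillers, Drmota and M\"ullner \cite{DDM23} found long runs of consecutive terms no two of which are coprime. In the other direction, Guo and Guo \cite{GG26} recently showed that for any $\vartheta>2/3$ and any $c$ sufficiently close to $1$, the interval $(x,x+x^\vartheta]$ contains a prime of $\N^c$ for all large $x$.

In this paper we study the largest gap. For $\cS\subseteq\N$, let $G_c(X;\cS)$ be the length of the longest open subinterval of $[X,2X]$ which contains no element of $\cS\cap\N^c$. The terms of $\N^c$ near $X$ are about $X^{1-1/c}$ apart. Hence for the primes or the squarefree numbers, a random model in the style of Cram\'er predicts
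$$
G_c(X;\cS)=X^{1-1/c}(\log X)^{O(1)}.
$$
We shall see that this is wrong by a power of $X$. Moreover, in contrast with the classical problem, the true order of magnitude can be determined for the squarefree numbers. Let $\cF_k$ be the set of $k$-free numbers, that is, those divisible by no $k$-th power of a prime, and put
$$
\beta=\frac{c}{c-1}.
$$

\begin{theorem}\label{free}
Let $k\geq2$ and $1<c<(2k+4)/(k+4)$. If $\beta$ is not an integer, then
\begin{equation}\label{generic}
G_c(X;\cF_k)\asymp\bigg(\frac{X\log X}{\log\log X}\bigg)^{1/2}
\end{equation}
for all large $X$. If $\beta$ is an integer and $\beta\leq k$, then instead
\begin{equation}\label{special}
G_c(X;\cF_k)\asymp X^{1/2}.
\end{equation}
\end{theorem}

For $k=2$ the range is $1<c<4/3$, and every $c\in(1,2)$ is covered once $k$ is large enough. If $\beta$ is an integer exceeding $k$, we only prove that $G_c(X;\cF_k)$ lies between the orders in (\ref{special}) and (\ref{generic}).

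Let $\cP$ be the set of primes, and $\cP_r$ the set of integers with at most $r$ prime factors, counted with multiplicity.

\begin{theorem}\label{prime}
Let $1<c<2$. For all large $X$ we have
\begin{equation}\label{prime1}
G_c(X;\cP)\gg(X\log X)^{1/2}.
\end{equation}
If $\beta$ is not an integer, then
\begin{equation}\label{prime2}
G_c(X;\cP)\gg\bigg(\frac{X\log X\,\log_2X\,\log_4X}{\log_3X}\bigg)^{1/2}.
\end{equation}
On the other hand, for every $1<c<2$ and every fixed $r\geq[4c/(2-c)]$,
\begin{equation}\label{almost}
X^{1/2}\ll G_c(X;\cP_r)\ll X^{1/2}\log X.
\end{equation}
\end{theorem}

By (\ref{prime1}), there are infinitely many $m$ such that no prime of $\N^c$ lies between $m^2$ and $(m+1)^2$, however close $c$ is to $1$. In particular, the theorem of Guo and Guo cannot be extended to $\vartheta=1/2$. By (\ref{almost}), the exponent $1/2$ is exact for almost primes, and one may take $r=4$ when $c<10/9$. We do not prove a matching upper bound for the primes themselves.

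The points $(n,[n^c])$ are the lattice points in a strip of height $1$ below the curve $y=x^c$. This strip is essentially straight while $y$ moves by $X^{1/2}$. Linear approximations to $[n^c]$ are well known; see for example \cite{FW09,LP16,Sp14}. The difficulty is to follow the strip over a somewhat longer range, where it bends. If its slope is near a fraction $d/q$ with small denominator, then the lattice points lie on a few long parallel lines $qy-dx=\ell$. The values of $y$ on such a line form an arithmetic progression whose greatest common divisor is $(\ell,d)$. An interval of length $(JX)^{1/2}$ always meets $\gg J$ consecutive lines, and near a point with integral slope it meets only $O(J)$ of them. This reduces both the lower and the upper bounds to the problem of covering $J$ consecutive integers by divisors of $d$.

Section 2 carries out this reduction, and the two theorems are deduced in Section 3. Throughout, $X$ is sufficiently large. Implied constants may depend on $c,k,r$ and on the small fixed numbers $\epsilon,\tau$. We write $e(x)=\exp(2\pi ix)$, and $\omega(d)$ is the number of distinct prime factors of $d$. The letter $p$ always denotes a prime. By convention, $1$ is the only $1$-free positive integer.

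\section{Linear pieces of the Piatetski-Shapiro sequences}

Fix $1<c<2$, so that $\beta>2$. Set
$$
f(x)=x^c,\qquad N=X^{1/c},\qquad Y=NX^{-1/2}=X^{1/c-1/2}.
$$
For $N/2\leq x\leq 4N$ we have
\begin{equation}\label{derivatives}
f'(x)\asymp X^{1/\beta}=\frac{X^{1/2}}{Y},\qquad f''(x)\asymp\frac1{Y^2}.
\end{equation}
For $\alpha>0$, the function $f(x)-\alpha x$ attains its minimum at $x=(\alpha/c)^{1/(c-1)}$, and the minimum equals
\begin{equation}\label{legendre}
v(\alpha)=-(c-1)\Big(\frac{\alpha}{c}\Big)^\beta=-\frac{(\beta-1)^{\beta-1}}{\beta^\beta}\,\alpha^\beta.
\end{equation}

For $k,d\geq1$, let $j_k(d)$ be the largest $J\geq0$ for which there exist $J$ consecutive integers $\ell$ such that none of the numbers $(\ell,d)$ is $k$-free. Clearly $j_k(d)<d$, and $j_1(d)+1$ is Jacobsthal's function. Define
$$
J_k(x)=\max_{d\leq x}j_k(d).
$$

\begin{lemma}\label{cover}
For large $x$,
\begin{equation}\label{J1}
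\frac{\log x\,\log_2x\,\log_4x}{\log_3x}\ll J_1(x)\ll(\log x)^2.
\end{equation}
For each $k\geq2$,
\begin{equation}\label{Jk}
J_k(x)\asymp\frac{\log x}{\log\log x}.
\end{equation}
\end{lemma}
\begin{proof}
It is proved in \cite{FGKMT18} that
$$
j_1\Big(\prod_{p\leq z}p\Big)\gg\frac{z\log z\,\log_3z}{\log_2z}.
$$
Taking $z=\frac12\log x$ gives the lower bound in (\ref{J1}). Iwaniec \cite{Iw78} proved that $j_1(d)\ll\omega(d)^2\log^2(2\omega(d))$ for $d\geq2$. The upper bound follows, since $\omega(d)\ll\log x/\log\log x$ for $d\leq x$.

Let $k\geq2$. Among $J$ consecutive integers, at most
$$
\sum_{p\mid d}\Big(\frac{J}{p^k}+1\Big)\leq\frac J2+\omega(d)
$$
are divisible by some $p^k$ with $p\mid d$. So $j_k(d)\leq2\omega(d)$. Conversely, let $p_1,\ldots,p_J$ be the first $J$ primes and $d=(p_1\cdots p_J)^k$. The Chinese remainder theorem gives $j_k(d)\geq J$, while $\log d\ll J\log 2J$. This proves (\ref{Jk}).
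\end{proof}

\begin{lemma}\label{vdc}
Let $\nu\geq2$ and $K=2^{\nu-1}$. Let $g$ be a smooth real function with $|g^{(\nu)}|\asymp\lambda$ on an interval of length $U\geq1$. Then, summing over the integers $u$ of this interval,
\begin{equation}\label{vdc1}
\sum_ue(g(u))\ll_\nu U\lambda^{1/(2K-2)}+U^{1-2/K}\lambda^{-1/(2K-2)}.
\end{equation}
If $\nu=2$, then also
\begin{equation}\label{vdc2}
\sum_u\Big(g(u)-[g(u)]-\frac12\Big)\ll U\lambda^{1/3}+\lambda^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Both estimates are due to van der Corput. For (\ref{vdc1}), see \cite[Theorems 5.9, 5.11 and 5.13]{Ti86}. The bound (\ref{vdc2}) is trivial if $\lambda\geq1$. Otherwise it follows from (\ref{vdc1}) and the inequalities of Koksma and Erd\H os--Tur\'an, using the frequencies up to $\lambda^{-1/3}$.
\end{proof}

Our first proposition produces long intervals in which $\N^c$ occupies only a few prescribed residue classes.

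\begin{proposition}\label{lower}
There is a constant $\eta=\eta(c)\in(0,1/2)$ with the following property. Let $W,J\leq X^\eta$ be positive integers and let $a\in\Z$. If $\beta$ is an integer, assume also that $|a|\leq1$. Then there is an interval $I\subseteq[X,2X]$ of length $\gg(JX)^{1/2}$ such that each element of $\N^c\cap I$ is congruent modulo $W$ to one of
$$
a+1,\ a+2,\ \ldots,\ a+J.
$$
\end{proposition}
\begin{proof}
We first find an integer $d$ with
\begin{equation}\label{choiced}
W\mid d,\qquad f'(1.1N)\leq d\leq f'(1.2N),\qquad v(d)\in[a-1,a+1]+W\Z.
\end{equation}
Put $D=X^{1/\beta}$. The second condition confines $d$ to an interval of length $\asymp D$. If $\beta$ is an integer, we take $\eta<1/\beta$ and let $d$ be any multiple of $\beta W$ in this interval. Then $v(d)\in W\Z$ by (\ref{legendre}), and (\ref{choiced}) holds.

Suppose that $\beta$ is not an integer. Write $d=Wu$, so that $u\asymp D/W$ runs over an interval of length $U\asymp D/W$. Let
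$$
\varphi(u)=\frac{v(Wu)}{W},\qquad \nu=[\beta]+1\geq3.
$$
For $1\leq h\leq X^{2\eta}$, (\ref{legendre}) gives
$$
|h\varphi^{(\nu)}(u)|\asymp\lambda:=hW^{\nu-1}D^{\beta-\nu}.
$$
Here $-1<\beta-\nu<0$. So if $\eta$ is small enough, then
$$
D^{-1}\leq\lambda\leq D^{(\beta-\nu)/2},\qquad U\geq D^{1/2}.
$$
As $K=2^{\nu-1}\geq4$, it follows from (\ref{vdc1}) that
$$
\frac1U\sum_ue(h\varphi(u))\ll D^{(\beta-\nu)/(4K-4)}+D^{-1/(3K)}\ll X^{-\kappa},
$$
where $\kappa>0$ depends only on $c$. We may assume that $2\eta<\kappa$. By the Erd\H os--Tur\'an inequality, the discrepancy of the numbers $\varphi(u)$ modulo $1$ is $O(X^{-2\eta})=o(1/W)$. Hence one of them lies in $[(a-1)/W,(a+1)/W]+\Z$, and (\ref{choiced}) holds again.

Now write $v(d)=a+1-b+Wm$ with $m\in\Z$ and $0\leq b\leq2$. Let $x_d\in[1.1N,1.2N]$ be defined by $f'(x_d)=d$, and put
$$
w(x)=f(x)-dx-v(d).
$$
By (\ref{derivatives}), for $x_d<x\leq1.3N$ we have
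$$
w(x)\asymp\frac{(x-x_d)^2}{Y^2},\qquad w'(x)\asymp\frac{w(x)^{1/2}}{Y}.
$$
In particular $w(1.3N)\asymp X$. So there are $x_d\leq x_1<x_2<1.3N$ with $w(x_1)=b$ and $w(x_2)=b+J$. On $[x_1,x_2]$ we have $w'\ll J^{1/2}/Y$, whence $x_2-x_1\gg YJ^{1/2}$. Thus
$$
I=\big(f(x_1),\,f(x_2)-1\big)
$$
is a subinterval of $[X,2X]$ of length $\gg(JX)^{1/2}$. If $[f(n)]\in I$, then $x_1<n<x_2$ and
$$
[f(n)]=dn+Wm+a+1+[w(n)-b].
$$
Since $W\mid d$ and $0\leq[w(n)-b]\leq J-1$, the proposition follows.
\end{proof}

For the upper bounds we need a standard fact from the geometry of numbers.

\begin{lemma}\label{lattice}
Let $\Lambda\subset\R^2$ be a lattice, and let $\lambda$ be the least sup-norm of a non-zero vector of $\Lambda$. If $\cK$ is a convex set of diameter at most $R$, then
$$
|\Lambda\cap\cK|=\frac{\operatorname{area}\cK}{\det\Lambda}+O\Big(1+\frac R\lambda\Big),
$$
with an absolute implied constant.
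\end{lemma}
\begin{proof}
The two vectors of a reduced basis of $\Lambda$ have length at least $\lambda$, and their angle lies between $\pi/3$ and $2\pi/3$. So the linear map taking them to the standard basis of $\Z^2$ has norm $O(1/\lambda)$. The image of $\cK$ is a convex set with perimeter $O(R/\lambda)$. The number of integer points in it therefore differs from its area by $O(1+R/\lambda)$.
\end{proof}

Let $\tau>0$ be fixed and so small that
$$
Z=X^\tau\quad\text{satisfies}\quad Z^4\leq Y.
$$
For a finite set $\cA$ of integers, let $\cA_s$ be the set of its elements divisible by $s$. For integers $b$ and $d\geq1$, define the multiplicative function
$$
\rho_{b,d}(s)=\begin{cases}(s,d)/s,&\text{if }(s,d)\mid b,\\
0,&\text{otherwise}.\end{cases}
$$
It is the density of the multiples of $s$ in the progression $b+d\Z$.

\begin{proposition}\label{upper}
Let $k\geq1$, and let $C$ be a sufficiently large constant. Let $I\subseteq[X,2X]$ be an open interval of length $LX^{1/2}$, where $C\leq L\leq(\log X)^2$. Assume that one of the following holds:\smallskip

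\noindent{\rm(a)} $L\geq C\,J_k(X)^{1/2}$;\smallskip

\noindent{\rm(b)} $\beta$ is an integer and $\beta\leq k$.\smallskip

\noindent Then there exist a set $\cA\subseteq\N^c\cap I$, a real number $A\gg YZ^{-2}$, and integers $b$ and $1\leq d\leq X$ with $(b,d)$ being $k$-free, such that
\begin{equation}\label{level}
\sum_{s\in\cE}\big||\cA_s|-\rho_{b,d}(s)A\big|\ll AZ^{-1/2}
\end{equation}
for every set $\cE$ of at most $YZ^{-3}$ positive integers.
\end{proposition}

Note that only the number of the moduli in (\ref{level}) is restricted, and not their size.

\begin{proof}
No implied constant below depends on $C$. Write $I=(y_1,y_2)$, and define $\cI=[x_0,x_0+H]$ by
$$
f(x_0)=y_1+1,\qquad f(x_0+H)=y_2-1.
$$
Then $\cI\subseteq[N,2N]$ and $H\asymp LY$, and $[f(n)]\in I$ for every integer $n\in\cI$. Let $\theta=f'(x_0)$ and
$$
T(x,y)=\Big(\frac xY,\ y-\theta x\Big).
$$
The lattice $\Lambda_s=T(\Z\times s\Z)$ has determinant $s/Y$. Let $\lambda_s$ be the least sup-norm of its non-zero vectors, so that $\lambda_s\geq\lambda_1$. We distinguish two cases.\medskip

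\noindent{\it Case 1: $\lambda_1\geq Z/Y$.} By (\ref{derivatives}), there is a constant $\delta>0$ such that
$$
0\leq f(x)-f(x_0)-\theta(x-x_0)\leq\frac12\qquad\text{for }x_0\leq x\leq x_0+\delta Y.
$$
This range lies in $\cI$, since $L$ is large. Consider the parallelogram
$$
\cK=\Big\{(x,y):\ x_0\leq x\leq x_0+\delta Y,\ -\frac12<y-f(x_0)-\theta(x-x_0)\leq0\Big\}.
$$
If $(n,m)\in\cK\cap\Z^2$, then $0\leq f(n)-m<1$, so $m=[f(n)]$. Let $\cA$ be the set of these $m$; distinct points give distinct $m$. Take $A=\delta Y/2$ and $b=d=1$. Since $T(\cK)$ is a rectangle with sides $\delta$ and $1/2$, Lemma \ref{lattice} gives
\begin{equation}\label{As}
|\cA_s|=\frac As+O\Big(1+\frac1{\lambda_s}\Big).
\end{equation}

We average the error term over $s$ by means of the divisor bound, as one does for binary forms (cf. \cite{Da99}). Let $\lambda_1\leq\lambda\leq1$. By Lemma \ref{lattice}, the number of non-zero $(q,m)\in\Z^2$ with $\|T(q,m)\|_\infty\leq\lambda$ is
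$$
\ll\lambda^2Y+\frac{\lambda}{\lambda_1}\leq\lambda^2Y+\frac{\lambda Y}{Z}.
$$
For each of them $|m|\ll X^{1/2}$, and $m\neq0$ because $\theta>1$. If $\lambda_s\leq\lambda$, then $s$ divides one of these $m$. Therefore
\begin{align*}
\sum_{\substack{s\in\cE\\ \lambda/2<\lambda_s\leq\lambda}}\frac1{\lambda_s}
&\ll\frac1\lambda\min\bigg\{|\cE|,\ X^\epsilon\Big(\lambda^2Y+\frac{\lambda Y}Z\Big)\bigg\}\\
&\ll X^\epsilon\Big(|\cE|^{1/2}Y^{1/2}+\frac YZ\Big).
\end{align*}
There are $O(\log X)$ dyadic values of $\lambda$, and each $s$ with $\lambda_s>1$ contributes $O(1)$ to the error in (\ref{As}). So the left side of (\ref{level}) is $O(X^\epsilon YZ^{-1}\log X)$. This is acceptable for $\epsilon=\tau/4$.\medskip

\noindent{\it Case 2: $\lambda_1<Z/Y$.} A shortest vector of $\Lambda_1$ provides coprime integers $q,d$ with
$$
1\leq q<Z,\qquad |q\theta-d|<\frac ZY.
$$
Clearly $1\leq d\leq X$. Let
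$$
g(x)=qf(x)-dx,
$$
and let $x_*$ be the zero of $g'$. As $ZY=o(N)$, it follows from (\ref{derivatives}) that $|x_*-x_0|\ll ZY$. Put
$$
t=\frac{|x_*-x_0|}{Y}+L\ll Z.
$$
For $x\in\cI$ we have
\begin{equation}\label{gbounds}
|g'(x)|\asymp\frac{q|x-x_*|}{Y^2}\ll\frac{qt}{Y},\qquad 0\leq g(x)-g(x_*)\ll qt^2.
\end{equation}

Let $x_1$ be an endpoint of $\cI$ farthest from $x_*$. Then
$$
|x_1-x_*|\geq\max\{|x_0-x_*|,\,H/2\}\gg tY.
$$
On the quarter of $\cI$ adjacent to $x_1$ we have $|x-x_*|\geq|x_1-x_*|/2$, so $g$ is monotonic there and $|g'|\gg qt/Y$. Hence the interval $g(\cI)$ has length $\gg qLt$. Call an integer $\ell$ a {\it level} if $[\ell,\ell+q]\subseteq g(\cI)$. The levels are consecutive integers. Since $L$ is large, their number $M$ satisfies
\begin{equation}\label{levels}
M\gg qLt\geq L^2.
\end{equation}

We claim that $(\ell,d)$ is $k$-free for some level $\ell$. Under (a), this is clear, since (\ref{levels}) gives $M>J_k(X)\geq j_k(d)$. Assume (b). We have $g(x_*)=q\,v(d/q)$. So by (\ref{legendre}),
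$$
u_\ell:=\beta^\beta q^{\beta-1}\big(\ell-g(x_*)\big)=\beta^\beta q^{\beta-1}\ell+(\beta-1)^{\beta-1}d^\beta
$$
is an integer, and it is divisible by $(\ell,d)$. By (\ref{gbounds}), every level satisfies
$$
0\leq u_\ell\ll q^\beta t^2\leq(qt)^k.
$$
At most one level has $u_\ell=0$. For any other level, $p^k\mid(\ell,d)$ forces $p\ll qt\ll M/L$. Consequently, the number of levels for which $(\ell,d)$ is not $k$-free is at most
$$
1+\sum_{p\ll M/L}\Big(\frac M{p^k}+1\Big)\leq1+\frac M2+O\Big(\frac ML\Big)<M.
$$
This proves the claim.

Fix such a level $\ell$. By continuity, $\cI$ has a subinterval at whose endpoints $g$ takes the values $\ell$ and $\ell+q$, and in whose interior $\ell<g<\ell+q$. By (\ref{gbounds}), its length is $\gg Y/t\gg Y/Z$. Let $n$ run over the integers in its interior with
$$
dn+\ell\equiv0\pmod q,
$$
and put $m=(dn+\ell)/q$. Then
$$
f(n)-m=\frac{g(n)-\ell}{q}\in(0,1),
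$$
so that $m=[f(n)]$. Since $(q,d)=1$, the integers $n$ run over one residue class modulo $q$. Hence the integers $m$ form a progression
$$
\cA=\{b+hd:\ 0\leq h<A\}\subseteq\N^c\cap I,\qquad A\gg\frac{Y}{qZ}\geq\frac{Y}{Z^2}.
$$
From $qb\equiv\ell\pmod d$ we see that $(b,d)=(\ell,d)$ is $k$-free. Finally, for each $s$ the solutions $h$ of $s\mid b+hd$ form either the empty set or one residue class modulo $s/(s,d)$. So $|\cA_s|=\rho_{b,d}(s)A+O(1)$, and the left side of (\ref{level}) is $O(YZ^{-3})=O(A/Z)$.
\end{proof}

\section{The Proofs of Theorems \ref{free} and \ref{prime}}

We begin with the lower bounds. Suppose first that $\beta$ is not an integer, and let $k\geq1$. Choose $W\leq X^\eta$ with $j_k(W)=J_k(X^\eta)=:J$. Choose $a$ such that each of $a+1,\ldots,a+J$ is divisible by some $p^k$ dividing $W$. By Proposition \ref{lower}, there is an interval $I\subseteq[X,2X]$ of length
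\begin{equation}\label{length}
\gg\big(X\,J_k(X^\eta)\big)^{1/2}
\end{equation}
in which every element of $\N^c$ is divisible by some $p^k\leq X^\eta$. If $k\geq2$, none of these elements is $k$-free. If $k=1$, none of them is prime. So Lemma \ref{cover} gives the lower bound in (\ref{generic}), as well as (\ref{prime2}), which implies (\ref{prime1}).

When $\beta$ is an integer, we obtain (\ref{prime1}) by applying Proposition \ref{lower} with
$$
a=1,\qquad J=\Big[\frac\eta2\log X\Big],\qquad W=\prod_{p\leq J+1}p.
$$
Indeed $W\leq X^\eta$ by the prime number theorem, and each of $2,3,\ldots,J+1$ has a prime factor dividing $W$.

For any $\beta$, we may also take $a=-1$, $J=1$, and $W=2^k$ or $W=2^{r+1}$. This gives
$$
G_c(X;\cF_k)\gg X^{1/2},\qquad G_c(X;\cP_r)\gg X^{1/2}.
$$
All the lower bounds are now proved.

For the upper bounds in Theorem \ref{free}, Proposition \ref{upper} will control the divisibility by small $k$-th powers. The large ones are so rare that we can ignore the condition of belonging to $\N^c$.

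\begin{lemma}\label{large}
Let $k\geq2$ and $E=X^{1/(k+2)}$. Suppose that $(x,x+y]\subseteq[X,2X]$ and $y\leq X^{1/2}(\log X)^2$. Then the number of pairs of positive integers $(a,m)$ with
$$
a>E,\qquad x<a^km\leq x+y
$$
is $O(E(\log X)^3)$.
\end{lemma}
\begin{proof}
It suffices to show that for $E\leq D\leq(2X)^{1/k}$, there are $O(E(\log X)^2)$ pairs with $D<a\leq2D$.

Suppose that $D\leq X^{1/(k+1)}$. For each $a$, the number of $m$ is
$$
\Big[\frac{x+y}{a^k}\Big]-\Big[\frac{x}{a^k}\Big].
$$
Both functions of $a$ inside the brackets have second derivative $\asymp XD^{-k-2}\geq1/D$. By (\ref{vdc2}), the number of pairs is
\begin{equation}\label{pairs}
\ll yD^{1-k}+(XD^{1-k})^{1/3}+X^{1/(2k+2)}.
\end{equation}

Suppose that $D>X^{1/(k+1)}$. Then $m\asymp M:=XD^{-k}$, where $1/2\leq M<X^{1/(k+1)}$. For each $m$, the number of $a$ is at most
$$
\Big[\Big(\frac{x+y}{m}\Big)^{1/k}\Big]-\Big[\Big(\frac{x}{m}\Big)^{1/k}\Big].
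$$
The two functions of $m$ inside the brackets differ by $O(yD/X)$, and both have second derivative $\asymp DM^{-2}$. By (\ref{vdc2}), the number of pairs is
$$
\ll\frac{MyD}{X}+(MD)^{1/3}+MD^{-1/2},
$$
which is again bounded by (\ref{pairs}).

Finally, $XE^{1-k}=E^3$, and $X^{1/2}\leq E^k$ because $k\geq2$. So (\ref{pairs}) is $O(E(\log X)^2)$ for all $D\geq E$.
\end{proof}

Now let $k\geq2$ and $c<(2k+4)/(k+4)$. This condition is equivalent to
$$
\frac1c-\frac12>\frac1{k+2}.
$$
Hence we can fix $\tau>0$ such that $E\leq YZ^{-4}$. Take $L=C$ if $\beta$ is an integer with $\beta\leq k$, and $L=C\,J_k(X)^{1/2}$ otherwise. In view of (\ref{Jk}), it suffices to show that every open interval $I\subseteq[X,2X]$ of length $LX^{1/2}$ contains a $k$-free element of $\N^c$.

Let $\cA,A,b,d$ be given by Proposition \ref{upper}, and write $\rho=\rho_{b,d}$. We apply (\ref{level}) with $\cE=\{a^k:\,a\leq E\}$, and Lemma \ref{large} to the remaining $a$. This gives
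\begin{align}\label{count}
|\cA\cap\cF_k|&=\sum_{a\geq1}\mu(a)|\cA_{a^k}|\notag\\
&=A\sum_{a\leq E}\mu(a)\rho(a^k)+O\big(AZ^{-1/2}+E(\log X)^3\big).
\end{align}
Since $E\ll AZ^{-2}$, the error term is $O(AZ^{-1/2})$.

If $p\nmid d$, then $\rho(p^k)=p^{-k}$. If $p\mid d$, then $\rho(p^k)\leq1/p$, because $p^k$ does not divide $(b,d)$. Therefore
$$
\sum_{a\geq1}\mu(a)\rho(a^k)=\prod_p\big(1-\rho(p^k)\big)\gg\prod_{p\mid d}\Big(1-\frac1p\Big)\gg\frac1{\log\log X}.
$$
Moreover,
$$
\sum_{a>E}\mu(a)^2\rho(a^k)\leq E^{-1/2}\prod_p\big(1+p^{1/2}\rho(p^k)\big)\ll E^{-1/2}\,2^{\omega(d)}\ll E^{-1/3}.
$$
So (\ref{count}) yields $|\cA\cap\cF_k|\gg A/\log\log X$, and Theorem \ref{free} follows.\qed\medskip

It remains to prove the upper bound in (\ref{almost}). Let $1<c<2$ and $r\geq[4c/(2-c)]$. Then $r+1>4c/(2-c)$, that is,
$$
\frac1c-\frac12>\frac2{r+1}.
$$
Put $z=2X^{1/(r+1)}$. We can fix $\tau,\epsilon>0$ such that $Z^4\leq Y$ and
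$$
D:=YZ^{-3}\geq z^{2+\epsilon}.
$$
Let $L=C\,J_1(X)^{1/2}$, so that $L\ll\log X$ by (\ref{J1}). Let $I\subseteq[X,2X]$ be any open interval of length $LX^{1/2}$, and apply Proposition \ref{upper} with $k=1$. Now $(b,d)=1$, so $\rho=\rho_{b,d}$ satisfies $0\leq\rho(p)\leq1/p$ for all $p$.

For such a density function and for $D\geq z^{2+\epsilon}$, the lower bound of the linear sieve \cite{Iw80} states that the number of elements of $\cA$ with no prime factor below $z$ is at least
$$
c_\epsilon A\prod_{p<z}\big(1-\rho(p)\big)-\sum_{s\leq D}\big||\cA_s|-\rho(s)A\big|,
$$
where $c_\epsilon>0$ and $z$ is large. The first term is $\gg A/\log X$, and the sum is $O(AZ^{-1/2})$ by (\ref{level}). Hence some $m\in\N^c\cap I$ has no prime factor below $z$. As $m\leq2X<z^{r+1}$, we have $m\in\cP_r$. This completes the proof of Theorem \ref{prime}.\qed

\begin{Rem}
By (\ref{length}), any better lower bound for Jacobsthal's function improves (\ref{prime2}) accordingly. We expect that the covering of levels is the only source of very long gaps, also in the cases which our upper bounds do not reach.
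\begin{conjecture}
For every $1<c<2$,
$$
G_c(X;\cP)=X^{1/2}(\log X)^{1/2+o(1)}.
$$
For every $1<c<2$ and $k\geq2$, the estimate {\rm(\ref{generic})} holds if $\beta$ is not an integer, and {\rm(\ref{special})} holds if $\beta$ is an integer.
\end{conjecture}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{CZ08} X. Cao and W. Zhai, {\it Distribution of square-free numbers of the form $[n^c]$, II}, Acta Math. Sinica (Chin. Ser.) {\bf 51} (2008), 1187--1194.

\bibitem{Da99} S. Daniel, {\it On the divisor-sum problem for binary forms}, J. Reine Angew. Math. {\bf 507} (1999), 107--129.

\bibitem{DDM23} J.-M. Deshouillers, M. Drmota and C. M\"ullner, {\it Coprimality of consecutive elements in a Piatetski-Shapiro sequence}, in: Number Theory in Memory of Eduard Wirsing, Springer, 2023.

\bibitem{Er51} P. Erd\H os, {\it Some problems and results in elementary number theory}, Publ. Math. Debrecen {\bf 2} (1951), 103--109.

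\bibitem{FT92} M. Filaseta and O. Trifonov, {\it On gaps between squarefree numbers II}, J. London Math. Soc. (2) {\bf 45} (1992), 215--221.

\bibitem{FGKMT18} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, {\it Long gaps between primes}, J. Amer. Math. Soc. {\bf 31} (2018), 65--105.

\bibitem{FW09} N. Frantzikinakis and M. Wierdl, {\it A Hardy field extension of Szemer\'edi's theorem}, Adv. Math. {\bf 222} (2009), 1--43.

\bibitem{GG26} L. Guo and V. Z. Guo, {\it Piatetski-Shapiro primes in short intervals}, preprint, arXiv:2606.01115.

\bibitem{Iw78} H. Iwaniec, {\it On the problem of Jacobsthal}, Demonstratio Math. {\bf 11} (1978), 225--231.

\bibitem{Iw80} H. Iwaniec, {\it Rosser's sieve}, Acta Arith. {\bf 36} (1980), 171--202.

\bibitem{LP16} H. Li and H. Pan, {\it Small gaps between the Piatetski-Shapiro primes}, arXiv preprint, 2016.

\bibitem{Pa24} M. Pandey, {\it Squarefree numbers in short intervals}, preprint, arXiv:2401.13981.

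\bibitem{PS53} I. I. Piatetski-Shapiro, {\it On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sbornik {\bf 33} (1953), 559--566.

\bibitem{Ri78} G. J. Rieger, {\it Remark on a paper of Stux concerning squarefree numbers in non-linear sequences}, Pacific J. Math. {\bf 78} (1978), 241--242.

\bibitem{RW01} J. Rivat and J. Wu, {\it Prime numbers of the form $[n^c]$}, Glasgow Math. J. {\bf 43} (2001), 237--254.

\bibitem{Sp14} L. Spiegelhofer, {\it Piatetski-Shapiro sequences via Beatty sequences}, Acta Arith. {\bf 166} (2014), 201--229.

\bibitem{Ti86} E. C. Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
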